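# The Landau–Lifshitz–Bloch equation: global regularity in every dimension, and non-uniqueness in the three-dimensional energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Landau–Lifshitz–Bloch equation has a unique global solution for every continuous initial datum, of any size and in any dimension, and that this solution is smooth for positive times. Global well-posedness persists under thermal noise, and the resulting Markov process has an invariant measure. The continuity assumption cannot be dropped. In dimension three we give an explicit datum in $H^1\cap L^\infty$, discontinuous at one point, from which the unforced equation has a continuum of finite-energy solutions.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a bounded domain with smooth boundary. The Landau–Lifshitz–Bloch equation for $u(t,x)\in\mathbb R^3$ is

$$du=\big(\Delta u+u\times\Delta u+f(u)\big)dt+\sum_k(u\times h_k+g_k)\circ dW_k,\qquad \partial_nu=0 .\tag{1}$$

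Here $f(u)=(a-b|u|^2)u$ with $a\in\mathbb R$ and $b>0$. The $W_k$ are independent Brownian motions, and $\sum_k(\|h_k\|_{W^{1,\infty}}^2+\|g_k\|_{W^{1,\infty}}^2)<\infty$. After rescaling $u$ and $t$, this includes the equation of Brzeźniak, Goldys and Le [BGL] for all values of the physical constants. We call (1) *deterministic* if all $h_k,g_k$ vanish.

Put $A(u)\xi=\xi+u\times\xi$, so that $\Delta u+u\times\Delta u=\operatorname{div}(A(u)\nabla u)$. A *solution* is an adapted process such that, almost surely and for all $T$,

$$u\in C([0,T];L^2)\cap L^2(0,T;H^1),\qquad |u||\nabla u|+|u|^3\in L^2((0,T)\times D),$$

and the Itô form of (1) holds weakly against all test functions in $H^1(D)$. For $d\le3$, an *energy solution* is one with paths in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. For such paths the second condition above is automatic.

### Known results

For the deterministic equation, Le [Le] constructed global energy solutions for $u_0\in H^1$ and $d\le3$. Le, Soenjaya and Tran [LST] obtained unique strong solutions, global for $d\le2$ but only local for $d=3$. On $\mathbb R^3$, Peng and Wang [PW] proved local well-posedness in $\dot B^{3/2}_{2,1}$, global well-posedness for small data, and a blow-up criterion. The recent three-dimensional global strong theory for a refined model [So] also requires small data.

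For the stochastic equation, martingale solutions in three dimensions were constructed in [JJW] and [BGL]. Pathwise uniqueness for $H^1$ data and existence of invariant measures were proved in [BGL] for $d\le 2$.

To my knowledge, two basic questions have remained open in dimension three, even without noise. Can large smooth solutions blow up? Are energy solutions unique? The answer to both is no.

### New results

Let $E=C(\overline D;\mathbb R^3)$.

**Theorem A.** *Let $d\ge1$ be arbitrary.*

1. *For every $u_0\in E$, on any stochastic basis, (1) has a pathwise unique global solution. Its paths lie in $C([0,\infty);E)$, and it depends continuously on $u_0$ in probability.*
2. *Every solution, with any $u_0\in L^2$, is almost surely locally Hölder continuous on $(0,\infty)\times\overline D$. In the deterministic case it is $C^\infty$ there.*
3. *The solutions define a Feller Markov semigroup on $E$, which has an invariant probability measure.*

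**Theorem B.** *Let $D$ be the unit ball of $\mathbb R^3$, and let*

$$u_0(x)=\beta\,(x_1,x_2,0)/|x|\in H^1\cap L^\infty .$$

*For all sufficiently large $\beta$, the deterministic equation has a continuum of global energy solutions with datum $u_0$. They are bounded, belong to $C([0,\infty);H^1)$, are smooth for $t>0$, and satisfy the energy identity*

$$\frac d{dt}\int_D\Big(\tfrac12|\nabla u|^2-\tfrac a2|u|^2+\tfrac b4|u|^4\Big)=-\int_D|\Delta u+f(u)|^2 .$$

Thus the uniqueness theorem of [BGL] does not extend to $d=3$. The datum above lies in $H^s$ for every $s<3/2$, while Theorem A covers every $s>3/2$. So $3/2$ is the Sobolev threshold for uniqueness. We do not treat the endpoint $s=3/2$, or non-uniqueness with nonzero noise.

### Method and credit

The key idea of [BGL] is that $u\times\Delta u$ is orthogonal to both $u$ and $\Delta u$, and that the multiplicative noise is a rotation. These terms therefore drop out of the leading part of the energy estimates. We use the same cancellations pointwise:

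$$u\cdot A(u)\xi=u\cdot\xi,\qquad \xi\cdot A(u)\xi=|\xi|^2.\tag{2}$$

The first identity makes $|u|^2$ a subsolution of a heat equation, which leads to Theorem A. The second gives resolvent bounds that are uniform in the amplitude $\beta$, which leads to Theorem B.

Several other ideas are borrowed.

- Small-oscillation regularity for parabolic systems is due to Giaquinta and Struwe [GS]. The use of a scalar subsolution to obtain regularity everywhere appears in [Wi, Tr].
- The noise is removed by a Doss–Sussmann transformation.
- The weight in the uniqueness proof is in the spirit of Jäger and Kaul [JK].
- Deducing non-uniqueness from an unstable self-similar solution is the program of Jia and Šverák [JS]. See [GGM, GHLL] for related results on other unforced flows. Treating dissipation as a perturbation at large amplitude follows Albritton, Brué and Colombo [ABC], who build on work of Vishik.

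Below, $\|\cdot\|$ is the $L^2$ norm, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and repeated indices are summed.

## 2. A pointwise bound

Let $\pi_N$ be the radial retraction of $\mathbb R^3$ onto the ball of radius $N$. Let $(1_N)$ be the divergence form of (1) with $A(u),f(u)$ replaced by $A(\pi_Nu),f(\pi_Nu)$. Its solutions are only required to lie in $C([0,T];L^2)\cap L^2(0,T;H^1)$.

**Lemma 1.** *For every solution of (1) or $(1_N)$ on $[0,T]$ there is a random variable $Y^*\ge0$ with $\mathbb EY^*\le C_T$ such that*

$$\|u(t)\|_\infty\le 2Y^*+1+\|u_0\|_\infty+Ct.$$

*Solutions of (1) also satisfy*

$$\|u(t)\|_\infty\le 2Y^*+C+(bt)^{-1/2}.$$

*The constants do not depend on $u$, $u_0$ or $N$. In the deterministic case $Y^*=0$.*

*Proof.* Apply Itô's formula to $\int\varphi\langle u\rangle$ for smooth $\varphi$. This is justified by first applying it to $e^{\delta\Delta}u$ and letting $\delta\to0$. The precession term drops out, because $\partial_i(\varphi u/\langle u\rangle)$ is a linear combination of $u$ and $\partial_iu$. We obtain, with Neumann conditions,

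$$d\langle u\rangle=\Big(\Delta\langle u\rangle-\nu+\frac{f(u)\cdot u}{\langle u\rangle}+I\Big)dt+\sum_k\sigma_k\,dW_k,\qquad \sigma_k=\frac{g_k\cdot u}{\langle u\rangle}.$$

Here $0\le\nu\le|\nabla u|^2$ by convexity, and the Itô correction

$$I=\frac12\sum_k\Big(\frac{g_k\cdot(u\times h_k+g_k)}{\langle u\rangle}-\frac{(g_k\cdot u)^2}{\langle u\rangle^3}\Big)$$

is bounded. The same formula holds for $(1_N)$, with $f(\pi_Nu)$ in place of $f(u)$.

Let $Y(t)=\sum_k\int_0^te^{(t-s)\Delta}\sigma_k\,dW_k$ and $Y^*=\sup_{[0,T]\times D}|Y|$. Since $|e^{t\Delta}\sigma_k|\le\|g_k\|_\infty$, the field

$$Z(t)=\sum_k\int_0^t(t-s)^{-1/4}e^{(t-s)\Delta}\sigma_k\,dW_k$$

has moments of every order, bounded uniformly on $[0,T]\times D$. The factorization formula reads $Y(t)=c\int_0^t(t-s)^{-3/4}e^{(t-s)\Delta}Z(s)\,ds$. Together with $\|e^{t\Delta}\|_{L^q\to L^\infty}\le C_Tt^{-d/2q}$ for large $q$, it gives $\mathbb EY^*\le C_T$.

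For a positive function $y(t)$ put $w=\langle u\rangle-Y-Y^*-y$. Pathwise we have

$$w_t-\Delta w\le C_0-y',$$

and for (1) we have the stronger inequality

$$w_t-\Delta w\le C_0-\tfrac b2\langle u\rangle^3-y'.$$

In the first case take $y=1+\|u_0\|_\infty+C_0t$. In the second take $y=(2C_0/b)^{1/3}+(b(t+\epsilon))^{-1/2}$. On $\{w>0\}$ we have $\langle u\rangle>y$, so in both cases the right side is nonpositive there.

Testing with $\min(w_+,1)$ shows that $\int\Theta(w)$ is nonincreasing, where $\Theta(s)=\int_0^s\min(r_+,1)\,dr$. Its initial value is zero in the first case. In the second case the initial value tends to zero as $\epsilon\to0$. Both bounds follow. ∎

## 3. Removing the noise

Fix $p=4d$. Define a matrix field $R$ and a vector field $z$ by

$$d(R\xi)=\sum_k(R\xi)\times h_k\circ dW_k\quad(\xi\in\mathbb R^3),\qquad dz=\sum_k(z\times h_k+g_k)\circ dW_k,$$

with $R(0)=I$ and $z(0)=0$. These are affine equations in $W^{1,p}(D)$ with square-summable bounded coefficients. By Picard iteration, the Burkholder inequality and Kolmogorov's criterion, they have unique solutions, with paths in $C^{1/4}([0,T];W^{1,p})$. The maps $\xi\mapsto\xi\times h_k$ are antisymmetric, so $R(t,x)\in SO(3)$.

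Write $u=Rv+z$, and apply Itô's product rule to $\int(u-z)\cdot R\varphi$ for $\varphi\in C^\infty(\overline D;\mathbb R^3)$. By antisymmetry all noise terms cancel, leaving

$$\frac d{dt}\int v\cdot\varphi=-\int A(u)\partial_iu\cdot\partial_i(R\varphi)+\int f(u)\cdot R\varphi .$$

Set $\zeta=R^Tz$ and $q_i=R^T((\partial_iR)v+\partial_iz)$. The last identity is the weak form, with the natural boundary condition, of

$$v_t=\partial_i\big(A(v+\zeta)\partial_iv+G_i\big)+F,\tag{3}$$

where

$$G_i=A(v+\zeta)q_i,\qquad F=R^Tf(Rv+z)-(\partial_iR)^TR\,A(v+\zeta)(\partial_iv+q_i).$$

Conversely, suppose $v$ is adapted, has bounded paths and solves (3). Then the product rule for $\int v\cdot R^T\varphi$ shows that $Rv+z$ solves (1).

We now treat (3) as a deterministic equation. Call $v\in C([0,T];L^2)\cap L^2(0,T;H^1)$ an *$M$-solution* if $|v|\le M$ and $v$ solves (3) for some pair $(R,z)$ with $R\in SO(3)$ and $\|(R,z)\|_{C^{1/4}([0,T];W^{1,p})}\le M$. We impose no condition on $R(0)$ and $z(0)$, so this notion is invariant under time shifts.

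In Sections 4 and 5, constants depend on $M$, $D$ and $f$. For an $M$-solution, $\zeta$ is uniformly Hölder continuous. With $m=C(1+|\nabla R|+|\nabla z|)$ we have

$$|G|\le m,\qquad |F|\le m|\nabla v|+m^2,\qquad \sup_t\|m(t)\|_{L^p}\le C.\tag{4}$$

Since $p>\max(d,2)$, the Hölder and Gagliardo–Nirenberg inequalities give

$$\int m^2|w|^2\le\epsilon\|\nabla w\|^2+C_\epsilon\|w\|^2\qquad(w\in H^1).\tag{5}$$

In particular $v_t\in L^2(0,T;(H^1)^*)$, which justifies the energy computations below.

## 4. Bounded solutions are continuous

**Proposition 2.** *Every $M$-solution satisfies, for $0<t\le t'\le T$ and $x,x'\in\overline D$,*

$$|v(t,x)-v(t',x')|\le C\Big(\frac{|x-x'|+|t-t'|^{1/2}}{\min(1,\sqrt t)}\Big)^{1/4}.\tag{6}$$

*A family of $M$-solutions with equicontinuous initial data is equicontinuous on $[0,T]\times\overline D$.*

*Proof.* **Coordinates.** Near the boundary write $x=X(y')+s\,n(y')$, where $X$ parametrizes $\partial D$ and $n$ is the inner normal. Let $J(y',s)$ be the Jacobian, and put $y_d=\int_0^sJ(y',\sigma)\,d\sigma$. Then $dx=dy$. The matrix $\gamma^{ij}=\nabla_xy_i\cdot\nabla_xy_j$ satisfies $\gamma^{id}=0$ on the boundary for $i<d$.

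Reflect $v$ and $\zeta$ evenly across $y_d=0$. In each of finitely many charts we obtain an interior equation

$$v_t=\partial_i\big(\gamma^{ij}A(v+\zeta)\partial_jv+G_i\big)+F .$$

Here $\gamma$ is symmetric, Lipschitz and uniformly elliptic, and (4) still holds. By the symmetry of $\gamma$, we have $\gamma^{ij}\xi_i\cdot A(c)\xi_j=\gamma^{ij}\xi_i\cdot\xi_j$ for every $c\in\mathbb R^3$.

For a cylinder $Q_r=(t_0-r^2,t_0)\times B_r(y_0)$ in a chart, let $O(v,r)$ be the root mean square over $Q_r$ of $v$ minus its mean. Put $\Phi(r)=O(v,r)+r^{1/3}$.

**Blow-up limits.** Take $M$-solutions $v_n$, and cylinders centred at $(t_n,y_n)$ with radii $r_n\to0$. Take bounded sequences $c_n\in\mathbb R^3$ and $\delta_n\ge r_n^{1/3}$. Suppose that

$$w_n(t,y)=\delta_n^{-1}\big(v_n(t_n+r_n^2t,\;y_n+r_ny)-c_n\big)$$

is bounded in $L^2(Q_1)$.

Let $m_n$ be the rescaled function $m$, multiplied by $r_n$. Its $L^\infty_tL^p_y$ norm is $O(r_n^{3/4})$. In the equation for $w_n$, the term $G$ is bounded by $m_n/\delta_n$, and $F$ is bounded by $m_n|\nabla w_n|+m_n^2/\delta_n$. Both $m_n/\delta_n$ and $m_n^2/\delta_n$ tend to zero in $L^2$.

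Test with $\chi^2w_n$ for a cutoff $\chi$, and use (5) for $m_n$. This bounds $\nabla w_n$ in $L^2(Q_\rho)$ for each $\rho<1$. By the Aubin–Lions lemma, a subsequence converges strongly in each $L^2(Q_\rho)$. The limit solves

$$w_t=\gamma^{ij}\partial_i\big(A(c+\delta w)\partial_jw\big),\tag{7}$$

where $\gamma$ is now constant, $\delta=\lim\delta_n$ and $c=\lim(c_n+\zeta_n(t_n,y_n))$.

**Step 1.** *There are $\theta,\epsilon\in(0,\frac12)$ such that $\Phi(r)\le\epsilon$ implies $\Phi(\theta r)\le\theta^{1/4}\Phi(r)$.*

When $\delta=0$, (7) is a strongly parabolic system with constant coefficients. If $w$ has mean square at most $1$ on $Q_1$, interior estimates give $O(w,\theta)\le C_0\theta$. Choose $\theta$ with $C_0\theta+\theta^{1/3}<\theta^{1/4}$.

If no $\epsilon$ works, there are counterexamples with $\delta_n:=\Phi_n(r_n)\to0$. Let $c_n$ be the mean of $v_n$ on its cylinder, and pass to the blow-up limit. We get

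$$\theta^{1/4}\le\limsup\Phi_n(\theta r_n)/\delta_n\le C_0\theta+\theta^{1/3},$$

which is a contradiction.

**Step 2.** *There is $r_1>0$ such that, for every cylinder of radius $r\le r_1$, we have $\Phi(sr)\le\epsilon$ for some $s\in[r_1,1]$.*

Otherwise take counterexamples with $r_1=1/n$, and blow up with $\delta_n=1$ and $c_n=-\zeta_n(t_n,y_n)$. The limit $w$ is bounded, satisfies $O(w,s)\ge\epsilon$ for all $s\in(0,1)$, and solves $w_t=\gamma^{ij}\partial_i(A(w)\partial_jw)$. By (2),

$$(\partial_t-\gamma^{ij}\partial_i\partial_j)|w|^2=-2\gamma^{ij}\partial_iw\cdot\partial_jw .$$

Let $\Gamma$ be the backward heat kernel of $\gamma$ with pole at the origin. Let $\chi\ge0$ be a cutoff equal to $1$ on $Q_{1/2}$ and vanishing near the parabolic boundary of $Q_1$. Test with $\chi\Gamma$ on $\{t<-\tau\}$ and let $\tau\to0$. The term at $t=-\tau$ has a favourable sign, and the derivatives of $\chi$ are supported away from the pole. Hence

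$$\iint_{Q_{1/2}}\Gamma|\nabla w|^2<\infty .$$

The functions $w^s(t,y)=w(s^2t,sy)$ solve the same system and are uniformly bounded. They are therefore precompact in $L^2(Q_1)$. Moreover

$$\iint_{Q_1}\Gamma|\nabla w^s|^2=\iint_{Q_s}\Gamma|\nabla w|^2\to0\qquad(s\to0).$$

Any limit has zero gradient and, by the equation, zero time derivative. So $O(w,s)\to0$, which is a contradiction.

Apply Step 2 with $r=\min(r_1,\sqrt{t_0})$ and then iterate Step 1. This gives $O(v,\sigma)\le C(\sigma/r)^{1/4}$ for all $\sigma\le r$. Campanato's characterization of Hölder spaces yields (6).

**Step 3: the initial time.** Let $\omega\le2M$ be a modulus of continuity of $v(0)$. Fix $x_0\in\overline D$ and a small $r>0$. Put $c=v(0,x_0)$ and $\eta=e^{-|x-x_0|/r}$. Testing (3) with $\eta(v-c)$ gives

$$\frac d{dt}\int\eta|v-c|^2\le \frac C{r^2}\int\eta|v-c|^2+C\int\eta m^2 .$$

The last integral is at most $Cr^{d-1/2}$. By Gronwall's inequality,

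$$r^{-d}\int\eta|v(r^2)-c|^2\le C\int_{\mathbb R^d}e^{-|y|}\omega(r|y|)^2dy+Cr^{3/2}=:\kappa(r)^2,$$

and $\kappa(r)\to0$ as $r\to0$. Average over $D\cap B_{\lambda r}(x_0)$ and use (6). For every $\lambda\in(0,1)$,

$$|v(r^2,x_0)-v(0,x_0)|\le C\lambda^{1/4}+C\lambda^{-d/2}\kappa(r).$$

So $v(t)\to v(0)$ uniformly, at a rate controlled by $\omega$. Together with (6), this proves equicontinuity. ∎

## 5. Uniqueness for continuous data

**Proposition 3.** *Two $M$-solutions $v_1,v_2$ with the same $(R,z)$ and the same initial datum in $E$ coincide.*

*Proof.* Both are continuous by Proposition 2. It suffices to prove equality on a short initial interval, since we can then restart at the last time up to which they agree.

Let $\delta\in(0,1)$ be chosen below. Pick a smooth function $c(x)$ close to $v_2(0)$, and $t_1>0$, such that $\psi=v_2-c$ satisfies $|\psi|\le\delta$ on $[0,t_1]$. Put

$$w=v_1-v_2,\qquad N=|\nabla\psi|,\qquad \tilde m=m+|\nabla c|.$$

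The formulas for $G$ and $F$ give

$$w_t=\operatorname{div}(A(v_1+\zeta)\nabla w+J)+J_0,\qquad \psi_t=\operatorname{div}(A(v_2+\zeta)\nabla\psi+\tilde G)+F,$$

where

$$|J|\le C(N+\tilde m)|w|,\qquad |J_0|\le C\tilde m\big(|\nabla w|+(N+\tilde m)|w|\big),$$

$$|\tilde G|\le C\tilde m,\qquad |F|\le C\tilde m(N+\tilde m).$$

These constants do not depend on $\delta$ or $c$. Testing the first equation with $w$ gives

$$\frac12\frac d{dt}\|w\|^2\le-\frac12\|\nabla w\|^2+C_1\int(N^2+\tilde m^2)|w|^2.\tag{8}$$

Next test the equation for $\psi$ with $|w|^2\psi$, test the equation for $w$ with $|\psi|^2w$, and add. The only terms without an undifferentiated factor $\psi$ are $-\int|w|^2(N^2+\tilde G\cdot\nabla\psi)$. Therefore

$$\frac12\frac d{dt}\int|\psi|^2|w|^2\le\Big(-\frac34+C_2\delta\Big)\int N^2|w|^2+C_2\delta\|\nabla w\|^2+C\int\tilde m^2|w|^2.\tag{9}$$

Choose $\delta$ so that $C_2\delta\le\frac14$ and $2C_1C_2\delta\le\frac14$. Adding $2C_1$ times (9) to (8) eliminates $N$:

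$$\frac12\frac d{dt}\int(1+2C_1|\psi|^2)|w|^2\le-\frac14\|\nabla w\|^2+C\int\tilde m^2|w|^2\le C'\|w\|^2 .$$

The last step uses (5) and the boundedness of $\nabla c$. Gronwall's inequality gives $w=0$ on $[0,t_1]$. ∎

## 6. Proof of Theorem A

**Uniqueness and Hölder continuity.** By Lemma 1, any solution of (1) gives an $M$-solution on each interval $[\tau,T]$ with $\tau>0$, for a finite random $M$. If $u_0\in E$, we may take $\tau=0$. Propositions 2 and 3 now apply path by path.

**Existence for $(1_N)$.** We use [RSZ, Corollary 2.7]. In a Gelfand triple $V\subset H\subset V^*$ with compact embedding, it gives a martingale solution for every datum in $H$ under the following conditions:

- the drift $V\to V^*$ is hemicontinuous, pseudo-monotone, coercive and of linear growth;
- the noise coefficient is continuous and of linear growth on $H$.

Take $V=H^1$ and $H=L^2$, and let $\mathcal A$ be the Itô drift of $(1_N)$. By Rellich's theorem and bounded convergence, $\mathcal A$ is weakly sequentially continuous. By (2), the pairing of $\mathcal Au$ with $u$ is $-\|\nabla u\|^2$ plus an $L^2$-continuous term of at most quadratic growth. These two facts give hemicontinuity, pseudo-monotonicity and coercivity. The other conditions are immediate.

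**Existence for (1).** Let $\Xi_M$ be the set of triples $(u_0,R,z)\in E\times C([0,T];W^{1,p})$ that admit an $M$-solution with initial value $u_0$.

Take a convergent sequence in $\Xi_M$. The corresponding solutions are equicontinuous by Proposition 2, and bounded in $L^2(0,T;H^1)$ by testing (3) with $v$. Since (3) is affine in $\nabla v$, every subsequential limit is an $M$-solution for the limiting triple. By Proposition 3 this limit is unique. Hence $\Xi_M$ is closed, and the solution map $\Xi_M\to C([0,T];E)$ is continuous.

The product rule of Section 3 applies equally to $(1_N)$. By Lemma 1, the truncation is inactive on $[0,T]$ with probability tending to $1$ as $N\to\infty$. The law of $(R,z)$ does not depend on the stochastic basis. So, on any basis,

$$\mathbb P\big((u_0,R,z)\in\Xi_M\big)\to1\quad(M\to\infty),\quad\text{uniformly for bounded }\|u_0\|_\infty .\tag{10}$$

Thus (3) almost surely has a continuous solution, which is a Borel function of $(u_0,R,z)$. By uniqueness, its restriction to $[0,t]$ is a Borel function of $u_0$ and $(R,z)|_{[0,t]}$. It is therefore adapted, and $u=Rv+z$ solves (1). Continuity in probability follows from (10) and the continuity of the solution map on $\Xi_M$.

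**Invariant measure.** Uniqueness and joint measurability give the Markov property in the usual way. Continuous dependence gives the Feller property.

By the second bound of Lemma 1, $v$ is an $M$-solution on $[\frac12,1]$ with probability tending to $1$ as $M\to\infty$, uniformly over all $u_0\in E$. By (6), the laws of $u(1)$, for $u_0\in E$, form a tight family on $E$. By the Markov property, so do the laws of $u(t)$ for $t\ge1$. The Krylov–Bogolyubov theorem gives an invariant measure.

**Smoothness without noise.** In the reflected charts, $u$ solves a linear strongly parabolic system in divergence form. Its coefficients $\gamma^{ij}A(u)$ are Hölder continuous and its right side is bounded. The interior Schauder estimate for such systems (see [Sch]) shows that $\nabla u$ is locally Hölder continuous on $(0,\infty)\times\overline D$.

The linear Neumann problem

$$w_t=A(u)\Delta w+\partial_iu\times\partial_iw+f(u),$$

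of which $u$ is a weak solution, now has Hölder coefficients. It is parabolic and satisfies the complementing condition, since $A(u)$ is normal with eigenvalues $1$ and $1\pm i|u|$. After a cutoff in time, classical Schauder theory [LSU, Ch. VII] and uniqueness for the linear problem give $u\in C^{1+\alpha/2,\,2+\alpha}$ for $t>0$. Iterating gives $u\in C^\infty((0,\infty)\times\overline D)$. ∎

## 7. An unstable self-similar solution

From now on $d=3$ and there is no noise. Write $y'=(y_1,y_2,0)$ and $\rho=|y'|$. Define

$$U(y)=\frac{y'}{\sqrt\pi}\int_0^1(1-\lambda^2)e^{-\lambda^2|y|^2/4}d\lambda,\qquad V(y)=\frac{\int_0^1\lambda^2e^{-\lambda^2|y|^2/4}d\lambda}{\int_0^1(1-\lambda^2)e^{-\lambda^2|y|^2/4}d\lambda}.$$

Differentiating, and integrating by parts in $\lambda$, gives

$$\Delta U=-\tfrac12y\cdot\nabla U=-VU.\tag{11}$$

Also $U(y)-y'/|y|\to0$ at infinity. So $U(x/\sqrt t)$ is the heat extension of $x'/|x|$, and $|U|\le1$. The formulas also give

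$$|U|\asymp\frac\rho{\langle y\rangle},\qquad |\nabla U|\le \frac C{\langle y\rangle},\qquad V+\langle y\rangle|\nabla V|\le \frac C{\langle y\rangle^{2}},\qquad \lim_{|y|\to\infty}|y|^2V=2 .$$

By (11), $U\times\Delta U=0$. Hence $\mathcal U(t,x)=\beta U(x/\sqrt t)$ solves $u_t=\Delta u+u\times\Delta u$ on $\mathbb R^3$. The linearization about $\mathcal U$ is

$$w_t=\operatorname{div}\big(A(\mathcal U)\nabla w+w\times\nabla\mathcal U\big).\tag{12}$$

The function $t^\sigma\psi(x/\sqrt t)$ solves (12) exactly when

$$\sigma\psi=(\Delta+\tfrac12y\cdot\nabla)\psi+\beta\,U\times(\Delta+V)\psi.\tag{13}$$

**Proposition 4.** *For all large $\beta$, (13) has a solution $0\ne\psi\in H^2(\mathbb R^3;\mathbb C^3)$ with $\operatorname{Re}\sigma>0$.*

We work in $X=\dot H^1(\mathbb R^3;\mathbb C^3)$, and first treat the part of (13) that is proportional to $\beta$.

**Lemma 5.** *There are $s_0>0$ and $0\ne v\in X$ with $U\times(\Delta+V)v=s_0v$.*

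*Proof.* The vector field $B=y'\langle y\rangle^{-2}+\rho^2y\langle y\rangle^{-4}$ satisfies $|B|\le2\rho\langle y\rangle^{-2}$ and

$$\operatorname{div}B\ge\frac{2(1+y_3^2)+\rho^2}{\langle y\rangle^4}\ge\frac1{\langle y\rangle^2}.$$

Integrating $\theta^2\operatorname{div}B$ by parts gives, for real $\theta\in C_c^\infty(\mathbb R^3)$,

$$\|\theta/\langle y\rangle\|\le C\|\theta\|_{\mathcal Z},\qquad\text{where }\ \|\theta\|_{\mathcal Z}:=\big\||U|\nabla\theta\big\|.\tag{14}$$

Let $\mathcal Z$ be the completion of $C_c^\infty$ in this norm. For real $c\in H^1(\mathbb R^3)$ define

$$\mathcal N(c)=\sup\Big\{\int c\,\theta:\ \theta\in C_c^\infty,\ \|\theta\|_{\mathcal Z}\le1\Big\},\qquad q(c)=\int\big(|\nabla c|^2-Vc^2\big).$$

By (14), $\mathcal N$ is finite on $C_c^\infty$. Since $|U|\le1$, we have $\|c\|^2\le\mathcal N(c)\|\nabla c\|$.

Minimize $q$ on $\{\mathcal N=1\}$. On this set $q(c)\ge\|\nabla c\|^2-C\|\nabla c\|$. So the infimum is finite, and minimizing sequences are bounded in $H^1$. The limit $|y|^2V\to2$ exceeds the sharp Hardy constant $1/4$, so $q$ takes negative values on $C_c^\infty$. The infimum therefore equals $-s_0^2$ for some $s_0>0$.

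The functional $\int Vc^2$ is weakly continuous on $H^1$, and $\mathcal N$ is weakly lower semicontinuous. A weak limit $c$ of a minimizing sequence thus has $q(c)\le-s_0^2$ and $\mathcal N(c)\le1$. By homogeneity $\mathcal N(c)=1$, so $c$ is a minimizer.

Let $\theta_c\in\mathcal Z$ be the Riesz representative of $c$, so that $-\operatorname{div}(|U|^2\nabla\theta_c)=c$. The Euler–Lagrange equation is $(\Delta+V)c=s_0^2\theta_c$. Putting $\theta=-s_0\theta_c$, we obtain

$$(\Delta+V)c=-s_0\theta,\qquad \operatorname{div}(|U|^2\nabla\theta)=s_0c .$$

Set $v=\theta\,e_3\times U+c\,e_3$. By (14), the map $\theta\mapsto\theta\,e_3\times U$ is bounded from $\mathcal Z$ to $X$, so $0\neq v\in X$. Using (11) and $U\cdot e_3=0$, we compute

$$U\times(\Delta+V)(\theta\,e_3\times U)=\operatorname{div}(|U|^2\nabla\theta)\,e_3,$$

$$U\times(\Delta+V)(c\,e_3)=-\big((\Delta+V)c\big)\,e_3\times U.$$

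These identities hold for smooth functions, and hence in distributions by density. Their sum is the assertion. ∎

For $0\le\epsilon\le1$ put

$$L_\epsilon v=\epsilon(\Delta+\tfrac12y\cdot\nabla)v+U\times\Delta v,\qquad Kv=V\,U\times v .$$

By Hardy's inequality, $K$ is bounded on $X$. We will use the identity

$$\Delta(U\times v)=U\times\Delta v+2\partial_iU\times\partial_iv+\Delta U\times v.\tag{15}$$

**Lemma 6.** *Let $\operatorname{Re}s>0$ and $g\in X$. The equation $(s-L_\epsilon)v=g$ has a unique distributional solution $v=\mathcal R_\epsilon(s)g$, taken in $X\cap\dot H^2$ if $\epsilon>0$ and in $X$ if $\epsilon=0$. It satisfies $\|v\|_X\le\|g\|_X/\operatorname{Re}s$.*

*The operators $T_\epsilon(s)=K\mathcal R_\epsilon(s)$ are compact on $X$ and holomorphic in $s$. As $\epsilon\to0$, they converge to $T_0(s)$ in operator norm, locally uniformly in $s$.*

*Proof.* **The case $\epsilon>0$.** For $\xi\in\mathbb C^3$, the number $\bar\xi\cdot(U\times\xi)$ is purely imaginary. So for $v\in C_c^\infty$,

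$$\operatorname{Re}\int(s-L_\epsilon)v\cdot(-\Delta\bar v)=(\operatorname{Re}s+\tfrac\epsilon4)\|\nabla v\|^2+\epsilon\|\Delta v\|^2.\tag{16}$$

Lions' version of the Lax–Milgram lemma gives $v\in X\cap\dot H^2$ such that $(s-L_\epsilon)v-g$ is harmonic. This function lies in $\langle y\rangle L^2(\mathbb R^3)$, so it vanishes by the mean value property.

Now let $v\in X\cap\dot H^2$ be any solution. Test with $-\operatorname{div}(\chi(\cdot/r)\nabla\bar v)$ for a standard cutoff $\chi$, and let $r\to\infty$. This shows that the right side of (16) equals $\operatorname{Re}\int\nabla g\cdot\nabla\bar v$. Uniqueness and the bound follow.

**The case $\epsilon=0$.** A weak limit as $\epsilon\to0$ gives a solution that satisfies the bound.

For uniqueness, suppose $v\in X$ and $sv=U\times\Delta v$. Then $U\cdot v=0$, and $U\times v\in H^2_{\rm loc}$ by (15). Hence $v\in H^2_{\rm loc}$ away from the axis $\rho=0$, and there $\operatorname{Re}(sv\cdot\Delta\bar v)=0$. Multiply by $\chi^2$, where $\chi$ is Lipschitz with compact support away from the axis, and integrate by parts. We obtain

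$$\|\chi\nabla v\|\le C_s\big\||v|\nabla\chi\big\|.$$

Take $\chi=\chi_0(y/r)\eta_\delta(\rho)$. Here $\chi_0$ is a standard cutoff, and $\eta_\delta$ rises from $0$ to $1$ on $[\delta^2,\delta]$, linearly in $\log\rho$. On that interval $|\nabla\eta_\delta|\le2/(\rho|\log\rho|)$. By the two-dimensional logarithmic Hardy inequality, $v/(\rho\log\rho)$ is locally square integrable near the axis. So the contribution of $\nabla\eta_\delta$ vanishes as $\delta\to0$. Then let $r\to\infty$, using $v/|y|\in L^2$. We conclude that $v=0$.

In both cases uniqueness gives the resolvent identity, and hence holomorphy.

**Compactness and convergence.** Let $g_n$ be bounded in $X$, let $s_n\to s$ with $\operatorname{Re}s>0$, and let $\epsilon_n\in[0,1]$. Put $v_n=\mathcal R_{\epsilon_n}(s_n)g_n$. By the equation, $\epsilon_n\Delta v_n+U\times\Delta v_n$ is bounded in $L^2_{\rm loc}$. Since

$$|\epsilon\xi+U\times\xi|^2=\epsilon^2|\xi|^2+|U\times\xi|^2,$$

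the sequence $U\times\Delta v_n$ is also bounded in $L^2_{\rm loc}$. By (15), $U\times v_n$ is bounded in $H^2_{\rm loc}$. In addition, $\|\nabla Kv_n\|_{L^2(|y|>r)}\le Cr^{-2}$. Hence $(Kv_n)$ is precompact in $X$. In particular each $T_\epsilon(s)$ is compact.

Suppose moreover that $\epsilon_n\to0$ and $g_n\rightharpoonup g$. Uniqueness for $\epsilon=0$ gives $v_n\rightharpoonup\mathcal R_0(s)g$. Therefore both $T_{\epsilon_n}(s_n)g_n$ and $T_0(s_n)g_n$ converge strongly to $T_0(s)g$. This proves the locally uniform norm convergence. ∎

*Proof of Proposition 4.* With $v$ from Lemma 5, we have $v=\mathcal R_0(s_0)Kv$. So $g_0=Kv$ is a nonzero element of the kernel of $I-T_0(s_0)$. For large real $s$, the operator $I-T_0(s)$ is invertible. By the analytic Fredholm theorem, it is invertible on the boundary of a small disc centred at $s_0$ and contained in $\{\operatorname{Re}s>0\}$. By Lemma 6, the inverses $(I-T_\epsilon(s))^{-1}$ are uniformly bounded on that circle for small $\epsilon$.

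Suppose these inverses existed on the whole disc along a sequence $\epsilon\to0$. The maximum principle would bound them uniformly at $s_0$. This contradicts $(I-T_\epsilon(s_0))g_0\to0$.

So for each small $\epsilon$ there are $s$ in the disc and $g\neq0$ with $g=T_\epsilon(s)g$. Then $\psi=\mathcal R_\epsilon(s)g\in X\cap\dot H^2$ is nonzero and solves (13), with $\beta=1/\epsilon$ and $\sigma=\beta s$.

Finally, $h:=\sigma\psi-\frac12y\cdot\nabla\psi$ lies in $L^2$ by (13). Integrating along dilations, and using $\psi\in L^6$, gives

$$\psi=\int_0^\infty e^{-\sigma\tau}h(e^{\tau/2}\cdot)\,d\tau\in L^2 .\qquad∎$$

## 8. Proof of Theorem B

Fix $\beta$ as in Proposition 4.

### A reference solution

Let $\bar u$ solve $\bar u_t=\Delta\bar u+f(\bar u)$ in the ball, with Neumann conditions and datum $u_0$. It is global and bounded by the maximum principle, and smooth for $t>0$. Also $\bar u(t)\to u_0$ in $H^1$ as $t\to0$.

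We have $\bar u(t,Qx)=Q\bar u(t,x)$ for every $Q\in O(2)$ acting on the first two coordinates, and the third component of $\bar u$ vanishes. Hence $\bar u$ and $\Delta\bar u$ are both parallel to $x'$. So $\bar u\times\Delta\bar u=0$, and $\bar u$ solves (1).

We claim that

$$|\bar u-\mathcal U|+\sqrt t\,|\nabla(\bar u-\mathcal U)|\le Ct\qquad\text{on }(0,1]\times D.\tag{17}$$

Let $\chi\in C_c^\infty(D)$ equal $1$ near $0$, and put $\tilde u=\chi\,\mathcal U+(1-\chi)u_0$. The difference $\tilde u-\mathcal U$ is smooth on $[0,1]\times\overline D$ and vanishes at $t=0$. Also $\partial_n\tilde u=0$, because $u_0$ is homogeneous of degree zero. So $\bar u-\tilde u$ solves the Neumann heat equation with zero datum and bounded source. The bound $\|\nabla e^{t\Delta}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$ now gives (17).

### Linearization at small scales

By Lemma 1, we can fix $M$ bounding all solutions whose data are bounded by $\sup|\bar u|+1$. For a solution $u$ defined at time $4^{-j}$, set

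$$\xi_j(u)(y)=(u-\bar u)(4^{-j},2^{-j}y),$$

extended by zero to an element of $L^2(\mathbb R^3)$.

Define a bounded operator $S$ on $L^2(\mathbb R^3)$ by $S\xi=w(4,2\,\cdot)$, where $w$ solves (12) with $w(1)=\xi$. By scale invariance, $S^k\xi=w(4^k,2^k\cdot)$. Proposition 4 gives $S\psi=4^\sigma\psi$, and $|4^\sigma|>1$.

**Lemma 7.** *Fix $k\ge1$ and let $j_n\to\infty$. Let $u^n$ be solutions on $[4^{-j_n},4^{k-j_n}]$ with $|u^n|\le M$. Suppose that $0<\delta_n:=\|\xi_{j_n}(u^n)\|\to0$ and $\xi_{j_n}(u^n)/\delta_n\rightharpoonup\xi$. Then*

$$\xi_{j_n-k}(u^n)/\delta_n=S^k\xi+e_n,\qquad e_n\rightharpoonup0,\qquad\limsup\|e_n\|\le2^{-3k/2}.$$

*Moreover, the essential spectral radius of $S$ is at most $2^{-3/2}$.*

*Proof.* Put $\tau=4^k$. Let $u_n,\bar u_n$ be the parabolic rescalings of $u^n,\bar u$ to $[1,\tau]\times2^{j_n}D$, and let $w_n=(u_n-\bar u_n)/\delta_n$. Then, with the natural boundary condition,

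$$\partial_tw_n=\operatorname{div}\big(A(u_n)\nabla w_n+w_n\times\nabla\bar u_n\big)+O(4^{-j_n}|w_n|).$$

By (17), $\bar u_n-\mathcal U$ and its gradient tend to zero uniformly. Testing with $w_n$ and using (2) shows that $w_n$ is bounded in $L^\infty L^2\cap L^2H^1$, and that

$$\|w_n(\tau)\|^2=1-2\iint|\nabla w_n|^2-2\iint(w_n\times\partial_i\bar u_n)\cdot\partial_iw_n+o(1).\tag{18}$$

Along a subsequence, $w_n\to w$ strongly in $L^2([1,\tau]\times B_r)$ for every $r$, and $w_n(t)\rightharpoonup w(t)$ for every $t$. Since $\delta_n\to0$, the uniformly bounded functions $u_n$ converge to $\mathcal U$ in $L^2_{\rm loc}$. So $w$ is the unique solution of (12) in $L^\infty L^2\cap L^2H^1$ with $w(1)=\xi$. In particular the whole sequence converges.

The last integral in (18) converges to the corresponding integral for $w$. On bounded sets this follows from the strong convergence of $w_n$ and the weak convergence of $\nabla w_n$. The tails are uniformly small because $|\nabla\mathcal U|\le C/|y|$. By lower semicontinuity and the energy identity for $w$,

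$$\limsup\|w_n(\tau)\|^2\le1+\|w(\tau)\|^2-\|\xi\|^2 .$$

Hence $\limsup\|w_n(\tau)-w(\tau)\|\le1$. Rescaling space by $2^k$ gives the first claim.

The same argument applies to solutions of (12) itself. It shows that $\limsup\|S\xi_n\|\le2^{-3/2}$ for every weakly null sequence of unit vectors $\xi_n$. So the essential norm of $S$ is at most $2^{-3/2}$. ∎

### An expanding cone

Let $\Lambda>1$ be the spectral radius of $S$. By Lemma 7, the spectrum on the circle of radius $\Lambda$ consists of finitely many isolated eigenvalues of finite multiplicity. Let $P\neq0$ be their Riesz projection. It has finite rank and preserves real functions.

Choose $1<\Lambda_1<\Lambda_2<\Lambda$ such that the rest of the spectrum has modulus less than $\Lambda_1$. Fix $k$ so large that, for all $\xi$,

$$\|S^kP\xi\|\ge\Lambda_2^k\|P\xi\|,\qquad\|S^k(I-P)\|\le\Lambda_1^k,\qquad\tfrac13\Lambda_2^k>\Lambda_1^k+1+2\|P\|.$$

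Let $\mathcal C=\{\xi\ne0:\|\xi\|\le3\|P\xi\|\}$.

**Lemma 8.** *There are $\delta>0$ and $j_0$ with the following property. Let $j\ge j_0$, and let $u$ be a solution on $[4^{-j},4^{k-j}]$ with $|u|\le M$. If $\xi_j(u)\in\mathcal C$ and $\|\xi_j(u)\|\le\delta$, then*

$$\xi_{j-k}(u)\in\mathcal C\qquad\text{and}\qquad\|\xi_{j-k}(u)\|\ge2\|\xi_j(u)\| .$$

*Proof.* Otherwise there is a sequence of counterexamples to which Lemma 7 applies. Since $P$ has finite rank, the weak limit satisfies $\|\xi\|\le1$ and $\|P\xi\|\ge\frac13$.

Put $\ell=\|S^kP\xi\|\ge\Lambda_2^k/3$ and $\xi_n'=S^k\xi+e_n$. Then

$$\|P\xi_n'\|\to\ell>2\|P\|,\qquad\limsup\|\xi_n'\|\le\ell+\Lambda_1^k+1<2\ell .$$

So $\xi_n'\in\mathcal C$ and $\|\xi_n'\|\ge2$ for large $n$, which is a contradiction. ∎

### Construction of the solutions

The cone $\mathcal C$ contains a neighbourhood of every nonzero vector in the range of $P$. So it contains a real $\varphi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ with $|\varphi|\le1$. Fix any $\eta$ with $0<\eta<\min(\delta,\|\varphi\|)$.

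For large $n$ put $j=j_0+nk$ and $t_n=4^{-j}$. For $\alpha\in[0,1]$, let $u^{n,\alpha}$ be the solution given by Theorem A that starts at time $t_n$ from

$$\bar u(t_n)+\alpha\,\varphi(2^j\cdot).$$

It is bounded by $M$. By Theorem A, the function

$$\mu(\alpha)=\max_{0\le i\le n}\|\xi_{j_0+ik}(u^{n,\alpha})\|$$

is continuous and $\mu(0)=0$. Also $\mu(1)\ge\|\varphi\|$. Choose $\alpha$ with $\mu(\alpha)=\eta$, and call the corresponding solution $u^n$.

We have $\xi_j(u^n)=\alpha\varphi\in\mathcal C$, and all the norms in the maximum are at most $\delta$. So Lemma 8 applies at each of the $n$ steps, and the norm at least doubles at each step. The maximum is therefore attained at $i=0$:

$$\|\xi_{j_0}(u^n)\|=\eta.\tag{19}$$

Since $\|\varphi(2^j\cdot)\|_{H^1}^2=O(2^{-j})$, we have $u^n(t_n)\to u_0$ in $H^1$. Each $u^n$ is smooth for $t>t_n$. It is also continuous in $H^1$ at $t_n$. Indeed, for data in $W^{1,q}$ with $q>3$, Amann's theorem [Am] gives a local solution that is continuous in $W^{1,q}$, and this solution equals $u^n$ by uniqueness. Testing with $-\Delta u^n$ gives

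$$\frac12\frac d{dt}\|\nabla u^n\|^2+\|\Delta u^n\|^2\le|a|\,\|\nabla u^n\|^2 .$$

Together with $|u^n|\le M$ and the equation, this bounds $u^n$ in

$$L^\infty(t_n,T;H^1)\cap L^2(t_n,T;H^2)\cap H^1(t_n,T;L^2),$$

uniformly in $n$.

Extend $u^n$ to $[0,t_n]$ by its value at $t_n$. A subsequence converges in $C([0,T];L^2)$ for every $T$. The limit $u_\eta$ is a bounded energy solution with datum $u_0$. It lies in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$, so it is continuous in $H^1$ and may be tested with $\Delta u_\eta+f(u_\eta)$. This gives the energy identity. By Theorem A, $u_\eta$ is smooth for $t>0$.

By (19), $\|\xi_{j_0}(u_\eta)\|=\eta$. Different values of $\eta$ therefore give different solutions. ∎
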